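# An elementary proof of the DeMarco–Mavraki bound on common preperiodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeMarco and Mavraki proved that the number of common preperiodic points of two rational maps of degree $d$ is bounded on a dense Zariski open set of pairs. We give a short proof using Weil heights, Jensen's formula and the contraction principle. It needs no equidistribution theorem, arithmetic intersection theory, pluripotential theory or measure rigidity.

## 1. Introduction

Let $\mathrm{Rat}_d$ be the variety of rational maps $\mathbb P^1\to\mathbb P^1$ of degree $d$. Let $\mathrm{Preper}(f)$ be the set of points with finite forward orbit under $f$. We prove the main theorem of [DM1].

**Theorem** (DeMarco–Mavraki). *For each $d\ge2$ there are a proper closed subvariety $V_d\subset \mathrm{Rat}_d\times\mathrm{Rat}_d$, defined over $\mathbb Q$, and a constant $B_d$ such that*
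$$|\mathrm{Preper}(f)\cap\mathrm{Preper}(g)|\le B_d$$
*for every complex pair $(f,g)\notin V_d$.*

### Previous work

Baker and DeMarco [BD] showed that the intersection is finite unless the two sets coincide. DeMarco, Krieger and Ye [DKY] conjectured that, when finite, its size is bounded in terms of $d$. Mavraki and Schmidt [MS] proved this along curves of pairs defined over $\overline{\mathbb Q}$. The proofs of the Theorem known to me are the following.

* The original proof [DM1] shows that a bifurcation measure is nonzero. It then applies the equidistribution theorem of Yuan–Zhang [YZ] and the Levin–Przytycki theorem [LP] on maps with the same measure of maximal entropy.
* Gauthier [G] gave a second proof, which also allows unequal degrees. It uses the adelic line bundles of [YZ], the arithmetic Hodge index theorem, Hölder estimates for Green functions at all places, and the nonvanishing theorem of [DM1].
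* In 2026, after Gong and Yap [GY] had treated polynomials, the full conjecture was proved by Ji–Yap [JY] and by DeMarco–Mavraki [DM2]. These proofs combine a non-archimedean measure rigidity theorem with either a quantitative form of Zhang's fundamental inequality or the theory of [YZ].

See also [GT] for related generic uniformity results.

### What is new

The contribution is the proof, which has two new ingredients.

1. **A criterion for non-density** (Proposition 3). It replaces equidistribution and measure rigidity by an upper and a lower bound for the Mahler measure of one polynomial.
2. **An explicit pair of maps at which the criterion can be checked by hand** (Section 3). One Julia set is contained in the other, and the larger one meets an attracting basin of the first map.

We do not reprove the full conjecture, or the separate theorem on Lattès maps in [DM1].

Several ideas are borrowed. Passing to a fibre power and testing it at one repelling configuration follows [MS, DM1] and, earlier, [BE]. Lemma 1 and its use to bound heights are due to Habegger [H], who derives the inequality from Siu's theorem. Lemma 2 is a crude form of Zhang's inequality [Z] for a hypersurface. We give direct proofs of both lemmas.

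### Conventions

We write $h$ for the absolute logarithmic Weil height on projective space, and $h(z)=h(1:z)$. For a tuple $t=(t_1,\dots,t_r)$ of algebraic numbers and a place $v$, put
$$h(t)=\sum_i h(t_i),\qquad \|t\|_v=\prod_i\max(1,|t_i|_v).$$
Thus $h(t)$ is the usual weighted sum of the $\log\|t\|_v$.

A rational function has *degree at most $D$* if it is a quotient of polynomials of total degree at most $D$. *General* means outside a proper Zariski closed subset of the ambient variety.

Let $\mathbb T$ be the unit circle. The Mahler measure $m(Q)$ of a nonzero polynomial is the mean of $\log|Q|$ over the unit torus. It is additive under products. Jensen's formula, applied one variable at a time, and the concavity of $\log$ give
$$\log|\text{lexicographically leading coefficient of }Q|\ \le\ m(Q)\ \le\ \log\|Q\|_2, \tag{1}$$
where $\|Q\|_2$ is the Euclidean norm of the coefficient vector. In particular $m(Q)\ge0$ when $Q$ has integer coefficients.

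## 2. A criterion for non-density

This section involves no dynamics.

**Lemma 1.** *Let $\phi_1,\dots,\phi_r\in\mathbb Q(t_1,\dots,t_r)$ be algebraically independent and of degree at most $D$. Put $\phi=(\phi_1,\dots,\phi_r)$ and $\delta=[\mathbb Q(t):\mathbb Q(\phi)]$. Then, for general $t\in\overline{\mathbb Q}^{\,r}$,*
$$h(t)\le \frac{(2r)^rD^{r-1}}{\delta}\,h(\phi(t))+O_\phi(1).$$

*Proof.* Choose a basis $u_1,\dots,u_\delta$ of $\mathbb Q(t)$ over $\mathbb Q(\phi)$ consisting of monomials, say of degree at most $E$. Let $q$ be the product of the denominators of the $\phi_i$. For a large integer $k$, let $V$ be the $\mathbb Q$-span of the polynomials
$$q^k\,u_j\,\phi_1^{a_1}\cdots\phi_r^{a_r}\qquad(1\le j\le\delta,\quad 0\le a_i<k).$$
Then $\dim V=\delta k^r$, and the elements of $V$ have degree less than $L:=2rDk$.

Let $T$ be the largest integer with $TL^{r-1}<\delta k^r$. Divisibility by $(t_1-j)^T$ imposes at most $TL^{r-1}$ linear conditions on $V$. So for each $j=1,\dots,L$ there is a nonzero $A_j\in V$ divisible by $(t_1-j)^T$.

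Take an algebraic point $t$ at which $qA_1\cdots A_L\neq0$. At every place $v$ we have two bounds:
$$|A_j(t)|_v\ll |q(t)|_v^k\,\|t\|_v^E\,\|\phi(t)\|_v^k,
\qquad
|A_j(t)|_v\ll \min(1,|t_1-j|_v)^T\,\|t\|_v^L .$$
The implied constants are independent of $t$. They depend on $v$ only through the place of $\mathbb Q$ below it, and equal $1$ for all but finitely many such places.

At each place, use the second bound for one index $j$ minimizing $|t_1-j|_v$, and the first bound for the other $L-1$ indices. The product formula for $(A_1\cdots A_L)(t)$ and for $q(t)$ gives
$$T\,h\Big(1:\frac1{t_1-1}:\dots:\frac1{t_1-L}\Big)\le (L-1)\big(E\,h(t)+k\,h(\phi(t))\big)+L\,h(t)+O(1).$$
The point on the left is the image of $t_1$ under a morphism $\mathbb P^1\to\mathbb P^L$ of degree $L$, so its height is $L\,h(t_1)+O(1)$. Hence
$$T\,h(t_1)\le k\,h(\phi(t))+(E+1)h(t)+O(1).$$
Adding the corresponding inequalities for all $r$ coordinates gives
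$$\big(T-r(E+1)\big)\,h(t)\le rk\,h(\phi(t))+O(1).$$
Since $T/k\to\delta/(2rD)^{r-1}$ as $k\to\infty$, the lemma follows by fixing $k$ large. ∎

**Lemma 2.** *Let $R\in\mathbb Z[y_0,\dots,y_r]$ be nonconstant and irreducible, and put $\Delta=\max_i\deg_{y_i}R$. If the algebraic points with $h(y)\le H$ are Zariski dense in $\{R=0\}$, then*
$$m(R)\le 2^{r+1}(2H+r+1)\,\Delta .$$

*Proof.* The rational polynomials of degree less than $2\Delta$ in each variable form a space of dimension $w=(2\Delta)^{r+1}$. Let $I$ be the subspace of multiples of $R$, and let $\operatorname{covol}(I)$ be the Euclidean covolume of its lattice of integer polynomials.

By Gauss's lemma, this lattice has the basis $y^aR$ with $0\le a_i<2\Delta-\deg_{y_i}R$. There are at least $\Delta^{r+1}$ basis vectors; order them lexicographically. The distance from each to the real span of its predecessors is $\|QR\|_2$ for some $Q$ with leading coefficient $1$. By (1), this distance is at least $\exp m(R)\ge1$. Thus
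$$\log\operatorname{covol}(I)\ge\Delta^{r+1}m(R).$$

On the other hand, by density, $I\otimes\overline{\mathbb Q}$ is cut out by at most $w$ independent linear forms, each of which is evaluation at a point with $h(y)\le H$. The coefficient vector $(y^a)_a$ of such a form has projective height at most $2\Delta H+\frac12\log w$, if we use the Euclidean norm at archimedean places.

Now $\operatorname{covol}(I)$ is the Euclidean norm of the primitive integral Plücker vector of $I$. Up to signs and ordering, that vector is proportional to the vector of maximal minors of the forms. Hadamard's inequality at each place therefore bounds $\log\operatorname{covol}(I)$ by the sum of the heights of the forms (see [BG, §2.8]). So
$$\log\operatorname{covol}(I)\le w\big(2\Delta H+\tfrac12\log w\big).$$
Compare the two bounds and use $\frac12\log w\le(r+1)\Delta$. ∎

**Proposition 3.** *Let $\Sigma\subset\overline{\mathbb Q}^{\,r}$ and let $c,C>0$. Suppose that for each large $n$ we are given nonzero functions $\phi_0,\dots,\phi_r\in\mathbb Q(t_1,\dots,t_r)$ of degree at most $D=D_n$, where $D_n\to\infty$. Write $\phi=(\phi_1,\dots,\phi_r)$, and assume:*

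* **(a)** *$h(\phi_i(t))\le C(h(t)+1)$ for $0\le i\le r$ and all $t\in\Sigma$ outside a hypersurface, which may depend on $n$;*
* **(b)** *for every $y\in\mathbb T^r$ there are at least $cD^r$ points $t\in\mathbb C^r$ at which all the $\phi_i$ are regular, $\phi(t)=y$, and $|\phi_0(t)|\le2^{-n}$.*

*Then $\Sigma$ is not Zariski dense.*

*Proof.* Suppose that $\Sigma$ is dense.

*Step 1: bounded height.* Since $\mathbb T^r$ is Zariski dense, (b) shows that $\phi$ is dominant, of degree $\delta\ge cD^r$. By Lemma 1 and (a), the points of $\Sigma$ outside a hypersurface satisfy
$$h(t)\le\frac{(2r)^r\,rC}{cD}\,(h(t)+1)+O_n(1).$$
Apply this for a single $n$ for which the fraction is at most $1/2$. We obtain a Zariski dense subset of $\Sigma$ on which $h(t)\le H_0$, for some constant $H_0$. Put $H=(r+1)C(H_0+1)$.

*Step 2: an upper bound.* Keep $H$ fixed and let $n$ be any large integer. The image of $\Phi=(\phi_0,\dots,\phi_r)$ is dense in a hypersurface $\{R=0\}$, with $R\in\mathbb Z[y_0,\dots,y_r]$ irreducible. Let $\nu$ be the degree of $\Phi$ onto this hypersurface.

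If $\deg_{y_i}R>0$, then the map $(\phi_j)_{j\ne i}$ is dominant of degree $\nu\deg_{y_i}R$. This degree is at most $D^r$ by Bézout's theorem. By Step 1 and (a), the points of height at most $H$ are dense in $\{R=0\}$. So Lemma 2 gives
$$m(R)\le 2^{r+1}(2H+r+1)\,D^r/\nu. \tag{2}$$

*Step 3: a lower bound.* For general $y\in\mathbb C^r$, and hence for almost every $y\in\mathbb T^r$, each point $(y_0,y)$ has at most $\nu$ preimages under $\Phi$. By (b), the polynomial $R(\cdot,y)$ then has at least $cD^r/\nu$ distinct roots of modulus at most $2^{-n}$.

The polynomial $R(0,\cdot)$ is nonzero, because $R$ is irreducible and $\phi_0\ne0$. Jensen's formula gives, for almost every $y\in\mathbb T^r$,
$$m\big(R(\cdot,y)\big)\ge\log|R(0,y)|+(cD^r/\nu)\,n\log2 .$$
Integrating over $y$ and using $m(R(0,\cdot))\ge0$, we get
$$m(R)\ge (cn\log2)\,D^r/\nu.$$
For large $n$ this contradicts (2). ∎

## 3. One pair of maps

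### 3.1. Coordinates and the base pair

Put $N=4d-1$. Let $s\in\mathbb C^N$ be the vector of coefficients $a_k,b_k,c_k$ in
$$f_s(z)=\frac{\sum_{k=0}^d a_kz^k}{1+\sum_{k=1}^d b_k(z^k-1)},\qquad
g_s(z)=\frac{z^d+\sum_{k=1}^{d-1}c_{-k}(z^{d-k}-z^d)}{1-\sum_{k=1}^{d-1}c_k(z^k-1)} .$$
Let $S\subset\mathbb A^N$ be the Zariski open set where both maps have degree $d$. It parametrizes exactly the pairs in which the second map fixes $0,1,\infty$ and the first map is finite at $1$.

Every pair whose second map has three distinct fixed points is simultaneously conjugate to a member of $S$. Indeed, move the fixed points to $0,1,\infty$, and then interchange $0$ and $\infty$ if necessary.

Let $\omega=e^{\pi i/d}$. Fix a closed disc $K$ centred at $\omega$, of radius less than $1/2$, containing no $d$-th root of unity. For a large real number $M$, define a Möbius map $\gamma$ by
$$\frac{\gamma(z)-1}{\gamma(z)-\omega}=M\,\frac{z-1}{z-\omega}.$$
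It preserves $\mathbb T$, fixes $1$ and $\omega$, and has $\gamma'(1)=M$. From now on, $f$ and $g$ without subscripts denote the base pair
$$f(z)=\gamma(z^d),\qquad g(z)=z^d,$$
and $s^*\in S(\mathbb C)$ is its parameter. The letter $F$ stands for either $f$ or $g$. Put
$$\Omega_g=\{\tfrac12\le|z|\le2\},\qquad \Omega_f=\Omega_g\setminus\operatorname{int}K .$$
We choose $M$ so that:

* **(i)** $F^{-1}(\Omega_F)\subset\operatorname{int}\Omega_F$, and $|F'|>1$ on the compact set $F^{-1}(\Omega_F)$;
* **(ii)** $f(K)\subset\operatorname{int}K$, and $|f'|<1/2$ on $K$;
* **(iii)** $\log\lambda/\log d$ is irrational, where $\lambda=f'(1)=Md$.

This is possible. For $g$, (i) holds because $d\,2^{-(d-1)/d}>1$. As $M\to\infty$, we have $\gamma^{-1}\to1$ locally uniformly off $\omega$, and $\gamma\to\omega$ locally uniformly off $1$. These limits give (i) for $f$ and (ii), respectively, for all large $M$. Condition (iii) excludes only countably many $M$.

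An infinite closed backward invariant set contains the Julia set. Therefore
$$J(F)\subset\Omega_F,\qquad 1\in J(f)\subset\mathbb T=J(g).$$

### 3.2. Transversality

For a tangent vector $\dot s\in\mathbb C^N$, let $\dot F$ be the derivative of $F_s$ at $s^*$ in the direction $\dot s$. For $z\in J(F)$ define
$$\alpha_F(z)=-\sum_{k\ge0}\frac{\dot F(F^k(z))}{(F^{k+1})'(z)}, \tag{3}$$
where $F^k$ is the $k$-th iterate. The series converges geometrically by (i), and it is a linear form in $\dot s$. It describes the velocity of $z$ as the Julia set moves with $s$. Directly from (3),
$$\alpha_F(F(z))=F'(z)\,\alpha_F(z)+\dot F(z). \tag{4}$$

**Lemma 4.** *If $\dot s$ is such that $\alpha_f=\alpha_g$ on $J(f)$, then $\dot s=0$.*

*Proof.* We will see that $\alpha_g$ is a lacunary series, and that (iii) forces this series to be smooth.

We have $\dot g(z)=z^d\sum_{0<|j|<d}\dot c_j(z^j-1)$. So (3) gives
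$$\alpha_g(e^{i\theta})=-\frac{e^{i\theta}}d\,U(\theta),$$
where
$$U(\theta)=\sum_{k\ge0}d^{-k}u(d^k\theta),\qquad
u(\theta)=\sum_{0<|j|<d}\dot c_j(e^{ij\theta}-1).$$
For real $\theta\ne0$, put
$$P(\theta)=\frac{U(\theta)}\theta+u'(0)\log_d|\theta|+E(\theta),\qquad
E(\theta)=\sum_{k\ge1}\Big(\frac{u(d^{-k}\theta)}{d^{-k}\theta}-u'(0)\Big).$$
The function $E$ extends to an entire function, since $u(0)=0$. The identities
$$\frac{U(d\theta)}{d\theta}=\frac{U(\theta)}\theta-\frac{u(\theta)}\theta,\qquad
E(d\theta)=E(\theta)+\frac{u(\theta)}\theta-u'(0),$$
in which $d\theta$ means $d$ times $\theta$, show that $P(d\theta)=P(\theta)$. Being continuous, $P$ is therefore bounded.

The repelling fixed point $1$ is not isolated in $J(f)$. Iterating the local inverse of $f$ at $1$ gives points $z_k=e^{i\theta_k}\in J(f)$ with $f(z_{k+1})=z_k$ and $0\ne\theta_k\to0$. Since $\theta_k=\lambda\theta_{k+1}(1+O(\theta_{k+1}))$, the sequence $\lambda^k\theta_k$ has a limit $\beta\neq0$.

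Put $q_k=U(\theta_k)/\theta_k$. Because $P$ is bounded, $q_k=O(k)$. The hypothesis and (4) for $f$ at $z_{k+1}$ give
$$q_k=\frac{f'(z_{k+1})\,z_{k+1}\theta_{k+1}}{z_k\theta_k}\,q_{k+1}-\frac{d\cdot\dot f(z_{k+1})}{z_k\theta_k}.$$
The coefficient of $q_{k+1}$ is $1+O(\lambda^{-k})$. Also $\alpha_f(1)=\alpha_g(1)=0$, so $\dot f(1)=0$ by (4), and the last term converges. Hence $q_k-q_{k+1}$ converges. It follows that $P(\theta_k)-P(\theta_{k+1})$ converges, say to $\ell$.

By (iii), the sequence $\log_d|\theta_k|=-k\log_d\lambda+\log_d|\beta|+o(1)$ accumulates at every point of $\mathbb R/\mathbb Z$. Since $P$ is continuous and invariant under multiplication by $d$, we obtain
$$P(\lambda\theta)-P(\theta)=\ell\qquad\text{on the half-line }\beta\theta>0 .$$
Boundedness forces $\ell=0$. The numbers $d$ and $\lambda$ generate a dense subgroup of $\mathbb R_{>0}$, so $P$ is constant on this half-line. Thus $U$ is smooth on the half-line, and by periodicity it is smooth everywhere.

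For $0<|j|<d$, the Fourier coefficient of $U$ at frequency $jd^k$ is $\dot c_jd^{-k}$. By smoothness it is $o(d^{-k})$, so every $\dot c_j$ is zero.

Now $\alpha_f=\alpha_g=0$ on the infinite set $J(f)$, so $\dot f\equiv0$ by (4). Write $f=A/B$ as in §3.1, so that $\dot AB=A\dot B$. Since $A$ and $B$ are coprime with maximum degree $d$, the pair $(\dot A,\dot B)$ is a scalar multiple of $(A,B)$. The scalar is zero because $B(1)=1$ and $\dot B(1)=0$. Hence $\dot s=0$. ∎

### 3.3. Counting solutions

By Lemma 4, we can choose $x_1^*,\dots,x_N^*\in J(f)$ such that the $N$ linear forms $\alpha_f(x_i^*)-\alpha_g(x_i^*)$ are independent. Put $x_0^*=\omega$. This point lies both in $J(g)$ and in the disc $K$ on which $f$ contracts.

Let $r=2N+1$. We use coordinates $t=(s,x_0,\dots,x_N)$ on $\mathbb C^r$, with base point $t^*=(s^*,x_0^*,\dots,x_N^*)$. Let $(F,i)$ range over the $r$ indices
$$(f,1),\dots,(f,N),\quad (g,0),(g,1),\dots,(g,N),$$
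and define rational functions over $\mathbb Q$ by
$$\phi_{F,i}(t)=\tfrac12F_s^n(x_i),\qquad \phi_0(t)=f_s^{n+1}(x_0)-f_s^n(x_0). \tag{5}$$
Write $\phi=(\phi_{F,i})_{(F,i)}$.

**Lemma 5.** *There is an integer $k$ such that, for all large $n$ and all $y\in\mathbb T^r$, at least $d^{(n-k)r}$ points $t\in S(\mathbb C)\times\mathbb C^{N+1}$ satisfy $\phi(t)=y$ and $|\phi_0(t)|\le2^{-n}$.*

*Proof.* Fix an open ball $\mathcal B\subset S(\mathbb C)$ about $s^*$ on which the open conditions (i) and (ii) hold for $f_s$ and $g_s$.

*Branches.* Let $w\in\Omega_F$. For $s\in\mathcal B$, the equation $F_s^n(z)=w$ has $d^n$ simple solutions, all in $\Omega_F$. They are therefore given by $d^n$ holomorphic functions $\xi:\mathcal B\to\Omega_F$ with disjoint graphs, which we call branches.

Differentiating $F_s^n(\xi(s))=w$ shows that the differential $\xi'(s^*)$ is the sum of the first $n$ terms of (3) at $z=\xi(s^*)$. By (i), these terms are dominated by a fixed geometric series. Hence, for $x\in J(F)$,
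$$\xi'(s^*)\to\alpha_F(x)\qquad\text{as }n\to\infty\text{ and }\xi(s^*)\to x, \tag{6}$$
uniformly in $w$ and in the branch.

*Many branches pass near $x$.* Given $\eta>0$, there is a $k$ such that every $w'\in\Omega_F$ has a preimage under $F^k$ within $\eta$ of $x$. To see this, join $F^k(x)$ to $w'$ by a path of uniformly bounded length in $\Omega_F$, and lift it starting at $x$. By (i), the length of the lift is exponentially small in $k$.

Apply this to the $d^{n-k}$ points $w'\in F^{-(n-k)}(w)$. We find that at least $d^{n-k}$ branches satisfy $|\xi(s^*)-x|<\eta$.

*Solving the system.* For each index $(F,i)$, choose such a branch $\xi_{F,i}$, with $w=2y_{F,i}\in\Omega_F$ and $x=x_i^*$. Put
$$\Theta(t)=\big(x_i-\xi_{F,i}(s)\big)_{(F,i)},\qquad
\Lambda(\dot s,\dot x)=\big(\dot x_i-\alpha_F(x_i^*)\big)_{(F,i)} .$$
The linear map $\Lambda:\mathbb C^r\to\mathbb C^r$ is invertible. Indeed, on its kernel $\alpha_f(x_i^*)=\alpha_g(x_i^*)$ for $1\le i\le N$, so $\dot s=0$ and then $\dot x=0$.

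All branches are bounded by $2$. By Cauchy's estimates there is a closed ball $W$ about $t^*$, independent of $n$, $y$, $\eta$ and the branches, on which
$$s\in\mathcal B,\qquad x_0\in K,\qquad \big\|\Lambda^{-1}\big(\Theta'(t)-\Theta'(t^*)\big)\big\|\le\tfrac14 .$$
Using (6), fix $\eta$ so small that, for all large $n$,
$$\big\|\Lambda^{-1}\Theta'(t^*)-\mathrm{id}\big\|\le\tfrac14,\qquad
\big\|\Lambda^{-1}\Theta(t^*)\big\|\le\tfrac12\operatorname{radius}(W).$$
This also fixes $k$. The map $t\mapsto t-\Lambda^{-1}\Theta(t)$ is then $\frac12$-Lipschitz and sends $W$ into itself, so $\Theta$ has a zero $t\in W$. At this zero $\phi(t)=y$, and (ii) gives
$$|\phi_0(t)|\le2^{-n}|f_s(x_0)-x_0|\le2^{-n}.$$

There are at least $d^{(n-k)r}$ choices of branches. Different choices give different zeros, because distinct branches of one equation have disjoint graphs. ∎

## 4. Proof of the Theorem

Let $\Sigma_{\mathbb C}$ be the set of $(s,x_0,\dots,x_N)\in S(\mathbb C)\times\mathbb C^{N+1}$ such that every $x_i$ is preperiodic for both $f_s$ and $g_s$. Let $\Sigma$ be its set of algebraic points. We apply Proposition 3 to $\Sigma$ and the nonzero functions (5).

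*Degrees and condition (b).* The numerator and denominator of $F_s$ have degree at most $1$ in $s$. By induction, $F_s^n(x)$ has degree at most $2d^n-1$ in $(s,x)$. So we may take $D=4d^{n+1}$, and Lemma 5 gives (b) with $c=(4d^{k+1})^{-r}$.

*Condition (a).* There is a constant $C_0=C_0(d)$ such that
$$h(F_s(z))\ge d\,h(z)-C_0(h(s)+1)\qquad\big(s\in S(\overline{\mathbb Q}),\ z\in\mathbb P^1(\overline{\mathbb Q})\big).$$
We recall the standard proof. Write $F_s=(A:B)$ with binary forms $A,B$ of degree $d$ and resultant $\mathrm{Res}(s)\neq0$. Both $\mathrm{Res}(s)X^{2d-1}$ and $\mathrm{Res}(s)Y^{2d-1}$ are combinations of $A$ and $B$ whose coefficients are forms of degree $d-1$ over $\mathbb Z[s]$. Hence
$$|\mathrm{Res}(s)|_v\max(|X|_v,|Y|_v)^d\ll\|s\|_v^{O_d(1)}\max(|A|_v,|B|_v),$$
and the product formula gives the inequality.

Apply it to a point of greatest height in a finite orbit. It shows that every preperiodic point of $F_s$ has height at most $C_0(h(s)+1)$. For $t\in\Sigma$, all the points $F_s^n(x_i)$ are preperiodic. So (a) holds, with $C$ independent of $n$, wherever the functions (5) are finite.

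Proposition 3 now shows that $\Sigma$ is not Zariski dense. Taking a product of Galois conjugates if necessary, we obtain a nonzero polynomial $\Psi\in\mathbb Q[s,x_0,\dots,x_N]$ vanishing on $\Sigma$.

*Complex parameters.* The set $\Sigma_{\mathbb C}$ is a union of subvarieties of $S\times\mathbb A^{N+1}$ defined over $\mathbb Q$, one for each choice of relations $F_s^{a}(x_i)=F_s^{b}(x_i)$ with $a>b$. Algebraic points are Zariski dense in each of them. Hence $\Psi$ vanishes on $\Sigma_{\mathbb C}$.

*The bound.* View $\Psi$ as a polynomial in $x_0,\dots,x_N$, and let $\psi\in\mathbb Q[s]$ be a nonzero coefficient. Take $s\in S(\mathbb C)$ with $\psi(s)\ne0$, and put $Z=\mathrm{Preper}(f_s)\cap\mathrm{Preper}(g_s)\cap\mathbb C$. The nonzero polynomial $\Psi(s,\cdot)$ vanishes on the grid $Z^{N+1}$, so $|Z|\le\deg\Psi$. Allowing for the point $\infty$,
$$|\mathrm{Preper}(f_s)\cap\mathrm{Preper}(g_s)|\le B_d:=\deg\Psi+1 .$$

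This count is invariant under simultaneous conjugation. So the bound holds on the image of the conjugation map
$$\mathrm{PGL}_2\times\{s\in S:\psi(s)\ne0\}\longrightarrow\mathrm{Rat}_d\times\mathrm{Rat}_d .$$
This morphism is defined over $\mathbb Q$. It is dominant by §3.1 and the irreducibility of $S$. Its image therefore contains a dense Zariski open set defined over $\mathbb Q$, and we take $V_d$ to be the complement of that set. ∎

**Remark (unequal degrees).** The same proof gives Gauthier's extension [G] to $\deg f=d'\ge2$ and $\deg g=d\ge2$. Let $f_s$ have degree $d'$, and take
$$N=2d'+2d-1,\qquad \omega=e^{\pi i/d'},\qquad f(z)=\gamma(z^{d'}),\qquad \lambda=Md',$$
with $K$ avoiding the $d'$-th roots of unity. Lemma 4 is unchanged. In (5), iterate $f_s$ and $g_s$ respectively $\lceil n\log_2 d\rceil$ and $\lceil n\log_2 d'\rceil$ times in place of $n$. Both exponents are at least $n$, and the degrees of the two iterates agree up to a bounded factor. The proof of Lemma 5 then gives (b), and Section 4 applies as before.

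## References

[BD] M. Baker and L. DeMarco, *Preperiodic points and unlikely intersections*, Duke Math. J. 159 (2011), 1–29.

[BE] X. Buff and A. Epstein, *Bifurcation measure and postcritically finite rational maps*, in *Complex Dynamics: Families and Friends*, A K Peters, 2009.

[BG] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[DKY] L. DeMarco, H. Krieger and H. Ye, *Common preperiodic points for quadratic polynomials*, J. Mod. Dyn. 18 (2022), 363–413.

[DM1] L. DeMarco and N. M. Mavraki, *Dynamics on $\mathbb P^1$: preperiodic points and pairwise stability*, Compos. Math. 160 (2024), 356–387; arXiv:2212.13215.

[DM2] L. DeMarco and N. M. Mavraki, *Dynamical relations on $\mathbb P^1$, higher bifurcations, and arithmetic bigness*, arXiv:2610.40147.

[G] T. Gauthier, *Hölder estimates and uniformity in arithmetic dynamics*, arXiv:2407.13275.

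[GT] T. Gauthier and J. Taflin, *Sparsity and uniformity in dynamical Manin–Mumford problems*, arXiv:2610.15169.

[GY] C. Gong and J. W. Yap, *Non-Archimedean rigidity and uniformity for common preperiodic points*, arXiv:2607.19252.

[H] P. Habegger, *Special points on fibered powers of elliptic surfaces*, J. Reine Angew. Math. 685 (2013), 143–179.

[JY] Z. Ji and J. W. Yap, *Non-Archimedean rigidity and the uniform dynamical Manin–Mumford for $(\mathbb P^1)^n$*, arXiv:2610.40152.

[LP] G. Levin and F. Przytycki, *When do two rational functions have the same Julia set?*, Proc. Amer. Math. Soc. 125 (1997), 2179–2190.

[MS] N. M. Mavraki and H. Schmidt, *On the dynamical Bogomolov conjecture for families of split rational maps*, Duke Math. J. 174 (2025); arXiv:2201.10455.

[YZ] X. Yuan and S.-W. Zhang, *Adelic line bundles on quasi-projective varieties*, arXiv:2105.13587.

[Z] S.-W. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995), 187–221.
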